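\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tm}{\tilde m}

\begin{document}
\title{The Length of Optimal Play in Random-Turn Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION.}

\paragraph{Overview.}
Let $f:\{-1,1\}^n\to\{-1,1\}$ be monotone. In the \emph{random-turn game} for $f$, a fair coin decides who makes each move. Player~I sets an unplayed bit to $+1$, player~II sets one to $-1$, and play stops when the value of $f$, which names the winner, is determined. Peres, Schramm, Sheffield, and Wilson \cite{PSSW} proved that a move is optimal, for either player, exactly when the chosen bit has the largest probability of being pivotal once the unplayed bits are filled in at random. If both players use the same optimal strategy, the game is therefore an algorithm that evaluates $f$ on a uniformly random input. We call such an algorithm an \emph{optimal play}. Different optimal plays differ only in how they break ties.

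The open problems in \cite{PSSW} concern two games, Hex and Recursive Ternary Majority. They ask how long optimal play lasts, whether it is the most efficient way to evaluate $f$, and whether optimal Hex moves can be found quickly. We prove the following.

\begin{enumerate}
\item On the ternary tree of height $h$, every optimal play of Recursive Majority has expected length at most $(3-\kappa)^h$, with $\kappa>0$. If ties go to the leftmost leaf, the expected length lies between constant multiples of $2.41^h$ and $2.52^h$ (Theorems~\ref{t.sub} and~\ref{t.left}).
\item Leftmost play is not the most efficient algorithm. It loses a factor that is exponential in $h$ (Theorem~\ref{t.beat}).
\item When three is replaced by a large odd number $d$, the behavior changes completely: every optimal play reads a positive fraction of the $d^h$ leaves (Theorem~\ref{t.linear}).
\item There are functions that can always be evaluated with $D$ queries, but for which $D^{3/2-o(1)}$ optimal moves reveal almost nothing about the winner. The exponent $3/2$ is sharp (Theorem~\ref{t.gap}).
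\item Finding an optimal move in a given position of Random-Turn Hex is $\#$P-hard (Theorem~\ref{t.hex}).
\end{enumerate}

We obtain no new bound on the length of Random-Turn Hex from the empty board. The third result indicates why an upper bound is hard to come by: symmetry, self-duality, self-similarity, and the existence of a fast algorithm do not together force a short game.

\paragraph{Earlier work.}
An inequality of O'Donnell and Servedio \cite{OS} shows that every algorithm for Recursive Ternary Majority reads at least $(9/4)^h$ bits on average. Jacka, Warren, and Windridge \cite{JWW} report the upper bound $2.471$ for the growth rate of the best algorithm, and they solve a related problem for three diffusions. We know of no earlier nontrivial upper bound for the game itself. For general monotone functions, Blanc, Lange, and Tan \cite{BLT} studied the same greedy rule as a heuristic for building decision trees. In the terms of the fourth result, they proved the upper bound with exponent $3/2$ and gave examples with exponent $5/4$.

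\paragraph{Recursive Majority.}
Fix an odd $d\ge3$. The bits are the leaves of the complete $d$-ary tree of height $h$. Each internal vertex is labeled by the majority of its children, and $f$ is the label of the root. Given a position, the \emph{lean} $x_v$ of a vertex is the conditional expectation of its label, and $v$ is \emph{determined} if $|x_v|=1$.

Let $\iota=\binom{d-1}{(d-1)/2}2^{1-d}$. The \emph{weight} $\mu_v$ is the conditional probability that the siblings of $v$ split evenly, divided by $\iota$. The \emph{level} $m_v$ is $1$ at an unplayed leaf, $0$ at a played leaf, and otherwise
$$m_v=\max\{\mu_w m_w: w\text{ is a child of }v\}.$$
A leaf is pivotal with probability $\iota^h$ times the product of the weights on its path to the root. So an optimal move is found by descending from the root, always to a child that attains the maximum. In particular, the moves made in a subtree are optimal for the game on that subtree. An untouched subtree has level $1$, and a vertex has level $0$ exactly when it is determined.

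\section{MAJORITIES OF THREE.}

Let $d=3$. If the children $A,B,C$ of $v$ have leans $a,b,c$, then $x_v=(a+b+c-abc)/2$ and $\mu_C=1-ab$. Put $\tm_v=m_v$ if $v$ is undetermined, and $\tm_v=1$ otherwise. The next lemma says, among other things, that no move is ever less likely to be pivotal than the first one.

\begin{lemma}\label{l.inv}
Throughout an optimal play, every undetermined internal vertex $v$ satisfies
\begin{equation}\label{e.inv}
m_v\ge \tm_A\tm_B\tm_C\ge1 .
\end{equation}
Whenever a move is made below $C$,
\begin{equation}\label{e.act}
1-ab\ge\tm_A\tm_B\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By induction on the height, $\tm\ge1$ for the three children at all times. We now use induction on time. Initially \eqref{e.inv} is an equality. Suppose it holds before a move below $C$. Then $m_v=(1-ab)m_C$, which gives \eqref{e.act}. The move changes nothing in \eqref{e.act}, so \eqref{e.inv} persists if $C$ remains undetermined.

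Suppose that $C$ becomes determined, say $c=1$. Since $ab\le0$, we may assume $a\ge0\ge b$. If $a=1$, then $v$ is determined. Otherwise $A$ is undetermined and has weight $1-b\ge1-ab\ge\tm_B$, so $m_v\ge m_A\tm_B$.
\end{proof}

\begin{theorem}\label{t.sub}
There is a $\kappa>0$ such that every optimal play of Recursive Ternary Majority has expected length at most $(3-\kappa)^h$.
\end{theorem}

\begin{proof}
Put $\Lambda_v=|x_v|+16\sqrt{\tm_v-1}$. We claim that an undetermined internal vertex satisfies
\begin{equation}\label{e.lam}
\Lambda_A+\Lambda_B+\Lambda_C\le2\Lambda_v .
\end{equation}
Let $\eta=m_v-1$. The product of any two of $a,b,c$ is at least $-\eta$. Indeed, if $C$ is undetermined, then $1-ab\le m_v$. If instead, say, $c=1$ and $a<0<b$, then $B$ is undetermined and $1-ab\le1-a\le m_v$.

Applying \eqref{e.act} to the last move below $v$, if there was one, shows that $a,b,c$ do not all have the same strict sign. By symmetry assume $a,b\ge0\ge c$. Then
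$$a+b+|c|=|a+b+c|+2\min(a+b,|c|)\le2|x_v|+\sqrt\eta+2\sqrt{2\eta}.$$
By \eqref{e.inv}, the three numbers $\sqrt{\tm-1}$ sum to at most $\sqrt{3\eta}$. As $1+2\sqrt2+16\sqrt3<32$, this proves \eqref{e.lam}.

Now look at the final position. An undetermined child of a determined vertex has level less than $2$, by \eqref{e.act} applied to the move that determined the parent. By \eqref{e.inv}, every undetermined vertex then has level less than $2$. Such a vertex has $\Lambda_v\le17$ and at most one determined child.

Let $\kappa=e^{-34}/4$. Put $\Psi_v=0$ if $v$ is determined, and $\Psi_v=e^{-2\Lambda_v}\ge4\kappa$ otherwise. With $P=1+ab+bc+ca\le4$, we claim that
\begin{equation}\label{e.psi}
\Psi_A+\Psi_B+\Psi_C\ge(3-\kappa)\Psi_v+\kappa P .
\end{equation}
If all three children are determined, they do not all agree, so $P=0$. If $v$ is determined and some child is not, the left side is at least $4\kappa$. If $v$ is undetermined and has one determined child, then \eqref{e.lam} and convexity make the left side at least $2e\Psi_v\ge3\Psi_v+4\kappa$. If no child is determined, they make it at least
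$$3\Psi_ve^{2\Lambda_v/3}\ge3\Psi_v+8\kappa\Lambda_v,$$
whereas $P-\Psi_v\le(1-\Psi_v)+|a|+|b|+|c|\le4\Lambda_v$. This proves \eqref{e.psi}.

The products $ab,bc,ca$ are martingales, so $\E P=1$. Thus the sum of $\E[1-\Psi_w]$ over the children $w$ of $v$ is at most $(3-\kappa)\E[1-\Psi_v]$. At a leaf, $1-\Psi$ is the indicator that the leaf was played. Iterating from the root gives the theorem.
\end{proof}

\section{LEFTMOST PLAY.}

We keep $d=3$ and let the players choose the leftmost optimal leaf. Write $T_h$ for the expected length of the game.

\paragraph{Duels.}
Let $v$ have height $h$ and children $A,B,C$, from left to right. While $B$ and $C$ are untouched, all three weights are $1$. Lemma~\ref{l.inv} therefore shows that $A$ is determined before $B$ or $C$ is touched. Up to that point $x_v=x_A/2$ and $m_v=\tm_A$.

We call the remaining moves below $v$ the \emph{duel} at $v$. Its \emph{sign} is the label of $A$. It \emph{flips} if the label of $v$ differs from its sign, which happens with probability $1/4$. The move at a leaf counts as a duel of height $0$. If $U_h$ is the expected length of a complete duel of height $h$, then $T_h=U_0+\dots+U_h$.

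When discussing a duel we \emph{normalize} it, multiplying labels and leans by its sign. Then $x_v=1-(1-b)(1-c)/2$, and $B,C$ have weights $1-c,1-b$. Until the duel ends,
\begin{equation}\label{e.sqrt}
m_v\ge\sqrt{2(1-x_v)}\ge 1-x_v,
\end{equation}
because $m_v\ge\max(1-b,1-c)$ if both children are undetermined, and $m_v\ge2$ otherwise.

Give $B$ the \emph{index} $u_B=m_B/(1-b)$, and define $u_C$ likewise. Each move goes to the child of larger index, with ties going to $B$. The index of the idle child starts at $1$, never increases, and is less than $1$ after the first switch. Consequently, \emph{when play switches away from a child, that child's index is at its lowest value so far.}

Let $B_1=B$, and let $B_{j+1}$ be the first child of $B_j$. The duel at $B_j$, which has height $h-j$, is \emph{stage $j$} of $B$. Stages are played in the order $h,h-1,\dots,1$. A stage $j<h$ is \emph{positive} or \emph{negative} according to its sign, in the normalization of $v$. We use the same terms for $C$.

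While $B_j$ is undetermined, $m_B=m_{B_j}$ and $b=2^{1-j}x_{B_j}$. Writing $\theta_j=1/(1+2^{-j})$, we see that $u_B>\theta_{j-1}$ during this time, and that $u_B=\theta_j$ at the start of a negative stage $j$. In a positive stage $u_B\ge1$, by \eqref{e.inv} and \eqref{e.sqrt}. This gives two rules, valid also with $B$ and $C$ interchanged.
\begin{itemize}
\item[(a)] Play does not switch away from $B$ at the start of, or during, a positive stage.
\item[(b)] A negative stage $j$ of $B$ does not begin until $C_{j+1}$ is determined.
\end{itemize}

\paragraph{The length of the game.}
These rules account for all but a small part of each duel.

\begin{theorem}\label{t.left}
There are positive constants $c_1,c_2$ such that $c_1\,2.41^h\le T_h\le c_2\,2.52^h$.
\end{theorem}

\begin{proof}
Consider a duel of height $h$. Fix $j<h$ and condition on the bits below $B_{j+1}$ and $C_{j+1}$. This fixes the signs of the two stages $j$, which are independent and uniform, and it fixes which of them begins first. The pairs (complete length, flip) of these stages and the later ones remain independent.

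Suppose the two signs are not both negative. By (a) and (b), the stage $j$ that begins first is positive, and it is completed without a switch. Say it belongs to $B$. With probability $(3/4)^j$, none of the stages $j,\dots,1$ of $B$ flips, and the duel ends before stage $j$ of $C$ begins. Otherwise $B$ gets label $-1$ or reaches a negative stage, and by (b) stage $j$ of $C$ is completed. The two stages thus cost $(2-(3/4)^j)U_{h-j}$ on average.

Suppose both signs are negative. By (b), stage $j$ of one child is completed unless stage $j$ of the other flips and none of that other child's later stages does. This exception has probability $\frac13(3/4)^j$. The cost is therefore between $(2-\frac23(3/4)^j)U_{h-j}$ and $2U_{h-j}$.

Finally, the two stages $h$ cost $2-\frac12(3/4)^{h-1}$. Altogether,
\begin{equation}\label{e.rec}
U_h=\sum_{j=1}^h\bigl(2-\beta_{h,j}(3/4)^j\bigr)U_{h-j},
\end{equation}
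where $\frac34\le\beta_{h,j}\le\frac{11}{12}$ for $j<h$, and $\beta_{h,h}=\frac23$. Now
$$\sum_{j\ge1}\bigl(2-\beta(3/4)^j\bigr)\gamma^{-j}=\frac2{\gamma-1}-\frac{3\beta}{4\gamma-3}.$$
This exceeds $1$ at $(\beta,\gamma)=(\frac{11}{12},2.41)$ and is less than $1$ at $(\frac34,2.52)$. Both bounds follow by induction.
\end{proof}

We record two consequences of \eqref{e.rec}. Let $\delta_k=2T_k-U_{k+1}$. This is the expected cost of finishing the child, if any, that a duel of height $k+1$ leaves undetermined. With $\Sigma_k=\sum_{i=0}^k(3/4)^iU_{k-i}\le T_k$, we have $\frac12\Sigma_k\le\delta_k\le\frac{11}{16}\Sigma_k$. Hence
\begin{equation}\label{e.ratio}
T_{k+1}\ge\tfrac{37}{16}T_k,\qquad U_k\ge\tfrac{21}{37}T_k .
\end{equation}
Also $\Sigma_k=2T_{k-1}-\delta_{k-1}+\frac34\Sigma_{k-1}\le\frac94T_{k-1}$, so
\begin{equation}\label{e.delta}
\delta_k\le\tfrac{99}{64}T_{k-1}.
\end{equation}

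\noindent\textbf{Remark.}
Consider the recursive algorithm that compares indices only between stages. The same count applies to it with $\beta_{h,j}=5/6$ for $j<h$. Its growth rate is $(25+\sqrt{209})/16=2.466\ldots$, a little below the value $2.471$ quoted in \cite{JWW}.

\paragraph{Duels that run without a break.}
To improve on leftmost play at all scales at once, we need pieces of it that can be replaced without disturbing the rest. The duel at $w$ is \emph{interrupted} if one of its moves leaves $w$ undetermined and the next move of the game is not below $w$. Stage $j$ of $B$ is \emph{trailing} if $C_j$ is already determined when it begins, and symmetrically for $C$.

\begin{lemma}\label{l.trail}
A trailing duel is never interrupted.
\end{lemma}

\begin{proof}
We first claim the following about every normalized duel, at an internal vertex $v$, say. There is a strictly increasing affine function $\ell_v$, nonnegative on $[-1,1]$ and fixed during the duel, such that at each interruption $m_v/\ell_v(x_v)$ is at its lowest value so far in the duel.

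A duel starts at $(m_v,x_v)=(1,\frac12)$. So the claim implies that $1\le m_v\le\ell_v(x_v)/\ell_v(\frac12)$ at an interruption. This forces $x_v\ge\frac12$, and then $m_v\le\frac23(1+x_v)$.

We prove the claim from the root down. Duels on the leftmost path of the tree are never interrupted. Every other duel is a stage of a duel at some $v$; say it is at $w=B_j$. An interruption at $w$ is either a switch from $B$ to $C$ or an interruption at $v$. Use the normalization of $v$, and put $\mu=1-c$, which is at least $1$ by \eqref{e.act}. At an interruption of the second kind, $\mu m_w\le m_v\le\frac23(1+x_v)$, which rearranges to
\begin{equation}\label{e.int}
\mu\,(3m_w+1-b)\le4 .
\end{equation}

Suppose the stage is negative. Then \eqref{e.int} would give $b\ge0$ and $m_w\le4/3$. But $b\ge0$ implies $m_w\ge\sqrt2$, by \eqref{e.sqrt} at $w$. So all interruptions are switches, at which $u_B$ is at its lowest value. We may take $\ell_w(x)=1+2^{1-j}x$.

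Suppose the stage is positive. By (a) there are no switches, so $\mu$ is constant and $m_v=\mu m_w$ until the stage ends. We may take $\ell_w(x)=\ell_v\bigl(1-\frac\mu2(1-2^{1-j}x)\bigr)$. This proves the claim.

Now let the stage be trailing. By (a), either $C$ has label $-1$, or play left $C$ at the start of or during a negative stage $i\le j-1$. In both cases $u_C\le\theta_{j-1}<u_B$, so there is no switch. In both cases also $\mu\ge1+t$, where $t=2^{1-j}$. The left side of \eqref{e.int} is then at least $(1+t)(4-t)>4$.
\end{proof}

In the leftmost play of a tree, call a duel a \emph{block} if it is trailing or has height $0$, and is contained in no larger trailing duel. By the lemma, the play is a sequence of blocks, each a complete duel on untouched leaves. A finished block leaves its vertex determined. Thus the choice of the next block depends only on the labels produced by the earlier blocks.

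Small blocks are scarce. In any duel, the stage $j$ that begins second is trailing unless both stages $j$ are negative. So for each $j<h$, at most $5/4$ nontrailing stages $j$ are begun, on average. In a duel of height $h$, let $N_i$ be the expected number of duels of height $h-i\ge1$ reached through a nested chain of nontrailing stages, with $N_0=1$. Conditioning at the start of each duel gives $N_i\le\frac54\sum_{l<i}N_l$, whence $\sum_{l\le i}N_l\le(9/4)^i$. The expected number of blocks of height $h-i$ is at most $2\sum_{l<i}N_l\le(9/4)^i$. Summing over the duels on the leftmost path, we find that for a tree of height $h$,
\begin{equation}\label{e.blocks}
\E[\text{\# blocks of height }h-i]\le2\,(9/4)^i .
\end{equation}

\paragraph{A faster algorithm.}
The saving comes from postponing a duel whose outcome is nearly certain. Acting on partial information about a subtree is a familiar idea in worst-case algorithms for this function \cite{JKS,MNSSTX}.

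\begin{theorem}\label{t.beat}
There is a $\vartheta<1$ such that Recursive Ternary Majority of height $h$ can be evaluated, without error, by reading $O(\vartheta^h\,T_h)$ bits on average.
\end{theorem}

\begin{proof}
We first shorten one duel of height $h=k+2\ge9$ by a constant factor. Follow leftmost play. With probability at least $3/64$, the child $C$ gets label $-1$ before stage $2$ of $B$ begins. (It suffices that stage $2$ be negative for $B$ and positive for $C$, and that of the last two stages of $C$ only stage $1$ flip.) In that case it remains to evaluate $B$.

Call stages $2$ and $1$ of $B$ the duels $X$ and $Z$; their heights are $k$ and $k+1$. Normalize $X$, and let $B',C'$ be its two contestants. Pause $X$ if $B'$ reaches the start of a positive stage $1$ before $C'$ has begun stage $6$. By (a) and (b), this has probability at least $\frac14(3/4)^5$. At the pause, let $p$ be the conditional probability that $X$ flips, and let $R$ be its expected remaining length. Then
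$$p\le\tfrac18(1+2^{-6}),\qquad R\ge U_{k-1}+\tfrac14(T_{k-1}-T_{k-7}).$$

Now play $Z$ as though $X$ had not flipped. If $Z$ flips, its two contestants agree, and $B$ is known. Otherwise finish $X$, and if $X$ flips, also finish any contestant that $Z$ left undetermined. Given the pause, the expected saving over leftmost play is
$$\tfrac14R-p\,\delta_k\ge\tfrac1{16}\Bigl(\tfrac{84}{37}+1-\bigl(\tfrac{16}{37}\bigr)^6-2\cdot\tfrac{65}{64}\cdot\tfrac{99}{64}\Bigr)T_{k-1}\ge\frac{T_{k-1}}{160},$$
by \eqref{e.ratio} and \eqref{e.delta}. Since $U_h\le27T_{k-1}$, the modified duel has expected length at most $(1-\eta)U_h$, for an absolute constant $\eta>0$.

The modified duel works in six disjoint subtrees: $C$, $B_3$, and the contestants of $X$ and $Z$. In each it makes an initial segment of that subtree's leftmost play. By Lemma~\ref{l.trail} and the choice of the pause, it never breaks off inside one of that subtree's blocks. So it too is a sequence of blocks, chosen using only the labels that they produce. Let $a_i$ be the expected number of these blocks of height $h-i$. Then
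$$\sum_{i\ge1}a_iU_{h-i}\le(1-\eta)U_h,\qquad a_iU_{h-i}\le24\,(36/37)^i\,U_h,$$
the second inequality by \eqref{e.blocks} and \eqref{e.ratio}.

Let $U_h^*$ be the least expected cost of finding the outcome of a duel of height $h$ by any algorithm. Replacing each block by a best algorithm for it gives $U_h^*\le\sum_ia_iU^*_{h-i}$. Choose $\vartheta\in(36/37,1)$ with $24\sum_i(36/37)^i(\vartheta^{-i}-1)\le\eta$. Then $\sum_ia_i\vartheta^{-i}U_{h-i}\le U_h$, and induction gives $U_h^*\le\vartheta^{h-9}U_h$. The whole tree can be evaluated at cost $U_0^*+\dots+U_h^*$, which is $O(\vartheta^hT_h)$ by \eqref{e.ratio}.
\end{proof}

\section{MAJORITIES OF MANY.}

For any odd $d$, the recursive algorithm that skips the last child when it is not needed reads only $(d-1+\iota)^h$ bits on average. When $d$ is large, optimal play achieves no such saving.

\begin{theorem}\label{t.linear}
For every sufficiently large odd $d$ there is a $c_d>0$ such that every optimal play of Recursive $d$-ary Majority has expected length at least $c_d\,d^h$, for all $h$.
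\end{theorem}

The reason is that Lemma~\ref{l.inv} fails. After a few moves in a subtree its level usually drops below $1$, and the players go elsewhere having learned little. We shall show that the information gained in this way dies out as it passes up the tree. High vertices then keep weights near $1$, and their untouched descendants remain attractive.

\paragraph{Three estimates.}
For $s\ge0$ and a position on the tree of height $k$, let $\Phi^s$ be the largest value, over optimal continuations, of the expected squared lean of the root at the first time its level is below $e^{-s}$. Let $V_k(s)$ be its value at the empty position. This is nondecreasing in $s$. We have $x^2\le\Phi^s\le1$, where $x$ is the current lean, and $\Phi^s$ is a supermartingale under optimal moves made at level at least $e^{-s}$.

Consider a vertex with lean $x$ and children $1,\dots,d$ of height $k$. Put
$$Q=\frac1d\sum_jx_j^2,\qquad S=\frac1{\sqrt d}\sum_jx_j,\qquad
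\psi=\frac12\log\frac1{1-Q}-\frac{S^2}{2(1-Q)} .$$
Let $\tau_y$ be the first time a move is about to be made in a child of level less than $e^{-y}$. Each move affects only one child. So for $\lambda>0$, both $\prod_j(1+\lambda\Phi_j^y)$ and $\sum_{j<l}\Phi_j^y\Phi_l^y$ are supermartingales up to $\tau_y$. The first is at least $(1+\lambda)^{dQ}$, so
\begin{equation}\label{e.chern}
\Pr[Q\ge w\text{ at some time }t\le\tau_y]\le e^{\lambda dV_k(y)}(1+\lambda)^{-dw}.
\end{equation}
Next, $\iota\mu_i$ is an even multilinear function of the leans with values in $[0,1]$, and $\iota\ge1/d$. Taylor's formula gives $|\mu_i-1|\le\frac d2\sum_{j<l}|x_jx_l|$. By Cauchy--Schwarz and the second supermartingale, for $0<\eta\le1$,
\begin{equation}\label{e.pair}
\Pr\Bigl[\max_i|\log\mu_i|>\eta\text{ at some time }t\le\tau_y\Bigr]\le d^6\,V_k(y)^2/\eta^2 .
\end{equation}

Finally, a sum of independent Bernoulli variables with standard deviation $\sigma$ has point probabilities within $O(\sigma^{-2})$ of the matching normal density, and distribution function within $O(\sigma^{-1})$ of the normal one (see \cite{Pitman}). Hence, uniformly for $Q\le1/2$,
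\begin{equation}\label{e.clt}
\mu_i=e^\psi+O(d^{-1/2}),\qquad |x|\le\sqrt{\frac{2}{\pi(1-Q)}}\;|S|+O(d^{-1/2}).
\end{equation}

\paragraph{The lowest heights.}
Put $\bar V_k(s)=\limsup_{d\to\infty}V_k(s)$ and $V_\infty(s)=\limsup_{k\to\infty}\bar V_k(s)$.

\begin{lemma}\label{l.small}
$V_\infty(s)=o(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
Fix $k$ and $0<\eps\le s\le q:=1/100$. Let $F$ be continuous and nondecreasing, with $\bar V_k\le F$. In this proof $o(\cdot)$ refers to $d\to\infty$. Run a play of height $k+1$ that attains $V_{k+1}(s)$, up to the first time $\sigma$ at which the level of the root is below $e^{-s}$.

Let $e^{-y_t}$ be the lowest level at which a child has been played in the first $t$ moves, with $y_0=0$. Let $\rho$ be the first time at which
$$t=\sigma,\quad\text{or}\quad Q_t\ge q,\quad\text{or}\quad\psi_t\le y_t-s-\eps/2,\quad\text{or}\quad Q_t>F(y_t)+\eps .$$

\emph{Step 1: a martingale.} Before $\rho$ we have $|S|\le1$. So $\log\mu_i=\psi+o(1)$, and one move changes $Q$, $S$, and $\psi$ by $o(1)$. A move in child $i$ has $\mu_im_i\ge e^{-s}$. It follows that $\psi_t\ge y_t-s-\eps$ for all $t\le\rho$. In particular $y_\rho\le1$. Applying \eqref{e.chern} on a finite grid of values of $y$, with $\lambda$ small, shows that the fourth stopping condition occurs with probability $o(1)$.

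Since $Q-S^2=-\frac2d\sum_{j<l}x_jx_l$, the process $M=s+\eps+\frac12(Q-S^2)$ is a martingale. Using $(1-Q)\log\frac1{1-Q}\le Q-Q^2/2$, we get
\begin{equation}\label{e.M}
M_t\ge Q_t^2/4+0.98\,y_t\qquad(t\le\rho).
\end{equation}

\emph{Step 2: few children have high level.} Let $\lambda=e^{-y_\rho}$, and let $H$ be the set of children whose level at time $\rho$ is at least $\lambda e^{\eps/8}$. We claim that $|H|=o(d)$.

Let $\delta=o(1)$ bound all the differences $\log\mu_i-\log\mu_j$ before $\rho$. When child $i$ is about to be played, put
$$\Pi=\sum_{j\ne i}\log^+(m_j/\lambda)-\log\mu_i .$$
At some time before $\rho$ a child was played at level $\lambda$. All levels were then at most $\lambda e^\delta$, so $\Pi\le\delta d+O(1)$. The value of $\Pi$ changes only when play switches from a child $i$ to a child $l$. Before $\rho$ we have $m_l\ge\lambda$, so the change is
$$\log^+(m_i/\lambda)+\log\mu_i-\log(m_l/\lambda)-\log\mu_l .$$
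If $m_i\ge\lambda$, this is at most $0$, by optimality of the move. If $m_i<\lambda$, it is at most $\delta$, and child $i$ is not played again before $\rho$. Thus $\Pi\le2\delta d+O(1)$ at the last move before $\rho$, which proves the claim.

\emph{Step 3: little happens after $\rho$.} Suppose we stopped because of the third condition. As long as $\psi\le\psi_\rho+\eps/4$, the children outside $H$ have $\mu_jm_j<e^{-s}$, so they cannot be played before $\sigma$. Moves within $H$ change $Q$ by at most $|H|/d$, and change $S$ by a martingale of variance at most $|H|/d$. By Doob's inequality, with probability $1-o(1)$ the pair $(Q,S)$ stays within $o(1)$ of its value at $\rho$ until time $\sigma$.

We now combine \eqref{e.clt} with $\E S_\rho^2=\E Q_\rho$ and $Q_\rho\le F(y_\rho)+2\eps$. Since $2/(0.99\pi)<2/3$,
\begin{equation}\label{e.step}
V_{k+1}(s)\le\tfrac23\,\E F(y_\rho)+\Pr[Q_\rho\ge q]+2\eps+o(1).
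\end{equation}

\emph{Step 4: a linear bound.} By \eqref{e.M}, $\frac23\E y_\rho\le0.7(s+\eps)$ and $\Pr[Q_\rho\ge q]\le4(s+\eps)/q^2$. Put $K=20/q^2$. Letting $\eps\to0$ in \eqref{e.step}, we obtain by induction that
$$\bar V_k(s)\le(2/3)^k+Ks\qquad\text{for all }s\ge0 .$$
(For $s>q$ this is trivial.) So $c^*=\limsup_{s\to0}V_\infty(s)/s$ is finite.

\emph{Step 5: the slope is zero.} Take $c>c^*$, and take $r>0$ such that $V_\infty(y)\le cy$ on $[0,2r]$. By monotonicity and Step 4, for all large $k$ we may use
$$F(y)=\eps+cy+2K(y-r)^+ .$$
Put $K'=c+2K$ and $M^*=\max_{t\le\rho}M_t$. For $t\le\rho$ we have $Q_t\le3\eps+K'y_\rho$, so \eqref{e.M} gives $M^*\le4s+K'M_\rho$. The jumps of $M$ are $o(1)$. For $z\ge8s$, optional stopping at the first passage above $z$ therefore gives
$$G(z):=\E(M^*-z)^+\le2K'\,\E[M_\rho;\,M^*\ge z]\le4K'z\Pr[M^*\ge z].$$
The right side equals $-4K'zG'(z)$ almost everywhere. So with $\alpha=1/(4K')$, the function $z^\alpha G(z)$ is nonincreasing for $z\ge8s$. As $G(8s)\le32K's$, we get $G(z)=O(s^{1+\alpha})$ for each fixed $z>0$, with a constant independent of $k$, $d$, and $\eps$.

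By \eqref{e.M}, both $\E(y_\rho-r)^+$ and $\Pr[Q_\rho\ge q]$ are then $O(s^{1+\alpha})$. Now \eqref{e.step} yields $V_\infty(s)\le0.7cs+O(s^{1+\alpha})$. Thus $c^*\le0.7c$ for every $c>c^*$, and $c^*=0$.
\end{proof}

\paragraph{All heights.}
The lemma lets us start an induction that works for one fixed $d$.

\begin{proof}[Proof of Theorem~\ref{t.linear}]
In the game of height $k+1$, stop when the level of the root drops below $e^{-s}$ or the weight of one of its children exceeds $e^\eta$. This happens no later than $\tau_{s+\eta}$. A move in child $i$ changes $x$ by $\iota\mu_i$ times the change in $x_i$. Summing squared increments, we obtain
\begin{equation}\label{e.up}
V_{k+1}(s)\le d\iota^2e^{2\eta}\,V_k(s+\eta)+\Pr\Bigl[\max_i\mu_i>e^\eta\text{ at some time }t\le\tau_{s+\eta}\Bigr].
\end{equation}
Since $d\iota^2\to2/\pi$, the coefficient is at most $2/3$ when $\eta\le1/100$ and $d$ is large.

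By Lemma~\ref{l.small}, we can choose $s_0\in(0,1/100]$ and $k_0$ so that $V_{k_0}(s_0)\le w_0:=s_0/40$ for all large $d$. Put $w_n=(4/5)^nw_0$, $n_1=\lceil\log^2d\rceil$, and
$$\eta_n=\begin{cases}\max(2w_n,\,d^{-1/3}),&n<n_1,\\ w_n^{1/3},&n\ge n_1,\end{cases}\qquad s_{n+1}=s_n-\eta_n .$$
For large $d$, all $s_n$ exceed $s_0/2$, and $\sum_{n\ge n_1}\eta_n\le s_0/4$.

We claim that $V_{k_0+n}(s_n)\le w_n$ for all $n$. For the inductive step it suffices to bound the probability in \eqref{e.up} by $w_n/10$. If $n<n_1$, then by \eqref{e.clt} the event forces $Q\ge\eta_n$. By \eqref{e.chern} with $\lambda=1$, its probability is at most $\exp(-d^{2/3}/10)$. If $n\ge n_1$, then \eqref{e.pair} bounds it by $d^6w_n^{4/3}$. For large $d$, each bound is at most $w_n/10$ in its range. This proves the claim.

Fix such a $d$. We may assume that $h>k_1:=k_0+n_1$. Fix a vertex $v$ of height $k_1$, and call a vertex \emph{watched} if it is a child of a proper ancestor of $v$. Let $\sigma$ be the first time the level of the root is below $e^{-s_0/4}$. Let $\zeta$ be the first time some watched vertex, of height $k_0+n$ say, has $|\log\mu|>\eta_n$.

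Before $\sigma\wedge\zeta$, a watched vertex is played only when its level is at least $e^{-s_0/2}$. So \eqref{e.pair} gives
$$\Pr[\zeta\le\sigma]\le\sum_{n\ge n_1}d^6w_n^{4/3}\le\tfrac12 .$$
If $\sigma<\zeta$, then a move has been made below $v$, since otherwise the root would still have level at least $e^{-s_0/4}$ at time $\sigma$. Summing over $v$, the expected length is at least $\frac12d^{h-k_1}$.
\end{proof}

\section{GENERAL WIN-OR-LOSE GAMES.}

How far can optimal play fall behind the best algorithm? Let $\Delta(f)$ be the least expected number of queries needed to evaluate $f$, and let $I_i(f)$ be the probability that bit $i$ is pivotal. For monotone $f$,
$$\sum_iI_i(f)\le\sqrt{\Delta(f)},\qquad\Var f\le\Delta(f)\max_iI_i(f),$$
by \cite{OS} and \cite{OSSS}, respectively. As in \cite{BLT}, these limit the time for which the winner can remain in doubt. Let $\sigma$ be the first time that no unplayed bit is pivotal with probability above $\lambda$. Conditional pivotal probabilities are martingales, so the first inequality gives $\lambda\E\sigma\le\sqrt\Delta$. The second, applied to the position at time $\sigma$, bounds the expected conditional variance by $\lambda\Delta$. Optimizing over $\lambda$,
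\begin{equation}\label{e.blt}
\E\,\Var(f\mid\text{first $t$ moves})\le2\sqrt{\Delta(f)^{3/2}/t}\,.
\end{equation}

\begin{theorem}\label{t.gap}
There is a $c>0$ such that, for arbitrarily large $D$, some monotone $f$ has the following properties. It can be evaluated with at most $D$ queries on every input. Yet under every optimal play, with probability $1-o(1)$, each player still has winning chance at least $1/100$ after $cD^{3/2}/\log^9D$ moves.
\end{theorem}

So the exponent in \eqref{e.blt} is sharp. In the language of \cite{BLT}, this $f$ has a decision tree of size $s=2^D$, while the top-down heuristic needs size $s^{\tilde\Omega(\sqrt{\log s})}$ to reach a small constant error. This matches their upper bound $s^{O(\sqrt{\log s})}$, up to logarithmic factors in the exponent.

\paragraph{Committees.}
As in \cite{BLT}, we distract the players with bits that are influential but uninformative. Let $g$ be a monotone function of $N\to\infty$ bits, with variance bounded away from $0$. Put
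$$I=\sum_eI_e(g),\qquad I_{\max}=\max_eI_e(g),\qquad J=I/I_{\max},\qquad b=\lceil10N/J\rceil .$$
Let $K$ be an odd integer nearest to $b^2\log^3N$. Form $f$ by replacing each bit of $g$ with the vote $\operatorname{sign}(2bz+y_1+\dots+y_K)$ of its own committee of new bits. We call $z$ the \emph{chair}.

\begin{lemma}\label{l.comm}
With probability $1-o(1)$, the first $\lfloor J/8\rfloor$ moves of an optimal play for $f$ are all chairs, and they change the winning probability by $o(1)$.
\end{lemma}

\begin{proof}
A chair is pivotal for its committee with probability $\eps\sim2b\sqrt{2/(\pi K)}$, which is of order $\log^{-3/2}N$. An ordinary member is pivotal with probability at most $\eps/b$, whether or not the chair is known. The vector of votes is an $\eps$-correlated copy of the vector $\vec z$ of chairs.

Put $q=\log^{3/2}N$. For any event $A$ about the votes, the hypercontractive inequality (see \cite{OD}) gives
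$$\bigl\|\Pr[A\mid\vec z\,]\bigr\|_q\le\Pr[A]^{1/(1+\eps^2q)}\le(1+o(1))\max(\Pr[A],N^{-2}).$$
Note that $I\ge\Var g$, so $I_{\max}\ge N^{-2}$. Stop the play just before an ordinary member is first chosen. By Doob's inequality and a union bound, with probability $1-o(1)$ no committee is ever pivotal with conditional probability above $2I_{\max}$.

The displayed bound also holds for the $L^2$ norm. Hence, given $\vec z$, the winning probability and the sum of the committees' pivotal probabilities both have variance $o(1)$ times their squared means. By Doob's inequality again, with probability $1-o(1)$ the former stays within $o(1)$ of its initial value and the latter stays above $I/2$.

On these events, while fewer than $J/8$ chairs have been played, some committee with an unplayed chair is pivotal with probability at least $I/(4N)$. That chair is pivotal for $f$ with probability at least $\eps I/(4N)>2I_{\max}\eps/b$. So no ordinary member is an optimal move.
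\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gap}]
We use a variant of a function of Benjamini, Schramm, and Wilson \cite{BSW}. Let $W=2^r$. Form a directed graph with columns indexed by $t\in\mathbb Z/W\mathbb Z$, each a copy of $\{0,1\}^{2r}$. Its edges go from $(t,w_0\cdots w_{2r-1})$ to $(t+1,w_1\cdots w_{2r})$. There are $N=2W^3$ edges, each open with probability $1/2$. A \emph{loop} is a closed path of length $W$. Loops correspond to the $2^W$ binary words indexed by $\mathbb Z/W\mathbb Z$.

By Harris's inequality, no loop is open with probability at least $(1-2^{-W})^{2^W}\ge1/4$. Two distinct loops share $n-2r$ edges for each maximal cyclic interval of length $n>2r$ on which their words agree. A uniform word agrees with a given one on specified disjoint intervals with probability $\prod2^{-n}$. Summing over families of intervals, the expected number of other open loops, given that one specified loop is open, is at most $(1+2^{-2r})^{W^2}\le e$. Use Harris's inequality again, with $1-p\ge4^{-p}$ for $p\le1/2$. It shows that exactly one loop is open with probability at least $4^{-e}>1/50$.

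The event that some loop is open therefore has total influence at least $W/50$. An edge is pivotal only if the rest of some loop through it is open, which has probability at most $W^{-2}$.

Let $Y$ be the number of vertices in columns $0,\dots,W-1$ that are reached from column $0$ by open paths. Comparison with a critical binary branching process shows that a vertex in column $t$ is reached with probability at most $4/(t+4)$. So $\E Y=O(W^2\log W)$. Whatever has happened up to a given column, the number of vertices reached later is stochastically at most $Y$. Repeated use of Markov's inequality gives $\Pr[Y>n(2\E Y+W^2)]\le2^{-n}$.

Let $g=1$ if some loop is open or $Y>W^2\log^3W$, and $g=-1$ otherwise. This function is monotone, and exploring from column $0$ evaluates it with $O(W^2\log^3W)$ queries on every input. The added event has probability smaller than any power of $1/W$. So both values of $g$ have probability at least $1/50$, and $J\ge N/200$. In Lemma~\ref{l.comm} we thus have $K=O(\log^3W)$, and we may take $D$ of order $W^2\log^6W$. The lemma covers the first $W^3/800$ moves.
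\end{proof}

\section{RANDOM-TURN HEX.}

Sampling finds nearly optimal moves in Random-Turn Hex in polynomial time \cite{PSSW}. Exactly optimal moves are another matter. As in Reisch's theorem for ordinary Hex \cite{Reisch}, the input is an arbitrary position on the $L\times L$ board.

\begin{theorem}\label{t.hex}
Finding an optimal move in Random-Turn Hex is $\#$P-hard under polynomial-time Turing reductions. It can be done in polynomial time if and only if every function in $\#$P can be computed in polynomial time.
\end{theorem}

\begin{proof}
Counting the completions in which a given hexagon is pivotal is in $\#$P, which gives one direction.

For the other, let a \emph{network} be a planar graph with two terminals on its outer face. Its \emph{reliability} is the probability that open edges join the terminals. Provan \cite{Provan} proved that computing the reliability of a network, with independent edges and rational edge probabilities, is $\#$P-hard.

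Adding an edge of probability $1/2$ in series or in parallel turns reliability $q$ into $q/2$ or $(1+q)/2$. So any $q\in(0,1)$ with $n$ binary digits is the reliability of a network $H_q$ made of at most $n$ such edges. We may therefore assume that all probabilities are $1/2$: approximate each to polynomially many digits, and recover the exact answer, whose denominator is known, by rounding.

Let $G$ be such a network, with $n$ edges and reliability $R$. Put a new edge $e$ in series with $G$, put a new edge $e'$ in series with $H_q$, and join these two branches in parallel. Then $e$ is pivotal with probability $R(1-q/2)$. No edge of $G$ does better, because it is pivotal within $G$ with probability at most $2R$ and also needs $e$ to be open. Similarly, the largest pivotal probability in the second branch is $q(1-R/2)$. The difference is $R-q$. If $q$ is an odd multiple of $2^{-n-1}$, the branch containing an optimal move thus tells us whether $R>q$. Binary search finds $R$ from $n+1$ optimal moves.

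It remains to turn a network into a Hex position. Draw it in a square grid of polynomial size, with vertices as disjoint trees, edges as paths between them, and the terminals attached to the left and right sides. Magnify the drawing by a factor of $4$ and shear it onto the board. Color the drawing black and everything else white. Then remove one stone from the middle of a straight segment of each edge. The empty hexagons correspond to the edges, and Black has a crossing exactly when the black ones join the terminals.
\end{proof}

\section{OPEN PROBLEMS.}

The main question of \cite{PSSW}, the length of Random-Turn Hex, remains open; we do not even know that it is $o(L^2)$. Is there a substitute for Lemma~\ref{l.inv} that excludes the behavior found in Theorem~\ref{t.linear}? For Recursive Majority, is $d=3$ the only case in which the game is short? Does $T_h^{1/h}$ converge, and does the growth rate depend on the way ties are broken? Finally, Theorem~\ref{t.beat} is proved only for leftmost play, and we do not know whether some other way of breaking ties attains the best possible growth rate.

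\end{document}
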